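\documentclass[11pt, a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\bG}{\mathbf{G}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bGa}{\mathbf{\Gamma}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\SAlg}{\mathsf{SAlg}_{\Bbbk}}
\newcommand{\Alg}{\mathsf{Alg}_{\Bbbk}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\tl}{\triangleleft}

\title[Affine supergroups and logarithmic derivatives]
{On constructing affine supergroups by logarithmic derivatives}
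\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Over an arbitrary commutative ring, split affine supergroups are classified by
Harish-Chandra pairs. This category equivalence is due to Gavarini, and was
re-proved by Masuoka and Shibata. We give a short, self-contained proof which uses
no enveloping superalgebra and no Poincar\'e--Birkhoff--Witt theorem. The supergroup
is defined by generators and four relations. Over a Grassmann algebra, logarithmic
derivatives show that the normal form of an element is unique, and Yoneda's Lemma
extends the result to all superalgebras. The proof also removes the flatness
assumption from the tensor product decomposition theorem for finitely generated
Hopf superalgebras.
\end{abstract}

\maketitle

\noindent
{\sc Key Words:}
affine supergroup, Harish-Chandra pair, Grassmann algebra, logarithmic derivative

\medskip
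\noindent
{\sc Mathematics Subject Classification (2020):}
14L15, 14M30, 16T05

\section{Introduction}\label{sec:intro}

\subsection{Basic conventions}\label{subsec:conventions}
The base ring $\Bbbk$ is any non-zero commutative ring, and $\otimes$ and $\Hom$
are taken over it. The prefix ``super'' refers to a $\mathbb{Z}_2$-grading
$V=V_0\oplus V_1$, and $|v|$ is the parity of a homogeneous element.
We write $\Alg$ for the category of commutative algebras, and $\SAlg$ for that of
super-commutative superalgebras; in the latter, odd elements have square zero by
definition. For $R\in\Alg$ and a module $V$ we put $V_R=R\otimes V$.
By a \emph{Grassmann algebra} we mean a superalgebra
\[
R[\theta_1,\dots,\theta_m]=R\otimes\wedge(\theta_1,\dots,\theta_m),
\]
where $R\in\Alg$ is arbitrary, $m\ge 0$, and the $\theta_j$ are odd variables.

An \emph{affine supergroup} $\bG$ is a functor from $\SAlg$ to groups which is
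represented by a Hopf superalgebra $\cO(\bG)$; it is \emph{algebraic} when
$\cO(\bG)$ is finitely generated. Its restriction to $\Alg$ is an affine group,
$\bG_{ev}$. An affine group $G$ is viewed as the supergroup $A\mapsto G(A_0)$.

\subsection{The category equivalence and its earlier proofs}\label{subsec:history}
That a supergroup is determined by its Harish-Chandra pair
$(\bG_{ev},\Lie(\bG))$, and that every pair occurs, goes back to Kostant
\cite{Kostant} and Koszul \cite{Koszul} for Lie supergroups. For algebraic
supergroups it was proved by Carmeli and Fioresi \cite{CF} over algebraically
closed fields of characteristic zero, by Masuoka \cite{M2} over fields of
characteristic $\ne 2$, and by Masuoka and Shibata \cite{MS1} over $2$-torsion free
rings. Gavarini \cite[Theorem 4.3.14]{G} treated arbitrary rings. Over a ring one
assumes that $\cO(\bG)$ splits as the tensor product of $\cO(\bG_{ev})$ and an
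exterior algebra.

Gavarini defines the groups of points by generators and relations, and then
establishes a normal form for their elements. Masuoka and Shibata
\cite[Theorem 5.4]{MS2} simplified this proof. They form a group of grouplikes in
the base extension of the enveloping superalgebra $\mathbf{U}(\fg)$, and amalgamate
it with the given affine group. The method has since been carried over to Lie
supergroups \cite{G2} and to non-affine group superschemes \cite{MZ}.

The essential difficulty is to show that the constructed object does not collapse.
In the proofs known to us this comes from a Poincar\'e--Birkhoff--Witt (PBW)
theorem, namely the freeness of $\mathbf{U}(\fg)$ over $U(\fg_0)$ or a variant of it.
That theorem is quoted in \cite[Proposition 3.4]{MS2} from \cite{MS1}, where it is
obtained from Bergman's Diamond Lemma.

\subsection{The purpose}\label{subsec:purpose}
We prove the same equivalence, with no additional assumption, as Theorem
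\ref{thm:main}. We keep Gavarini's plan of defining a group $\bGa(A)$ by
generators and relations, and replace the PBW theorem with two observations.

The first is that a derivation $\partial$ of $A$ should give each
$\gamma\in\bGa(A)$ a logarithmic derivative $\gamma^{-1}\partial\gamma$. This lies
in the Lie algebra $(A\otimes\fg)_0$, and so can be defined without any associative
algebra containing $\fg$; there are only four relations to check. When $A$ is a
Grassmann algebra, the derivations $\theta_j\,\partial/\partial\theta_j$ detect all
non-constant elements, whatever the characteristic. Hence the normal form is
unique for such $A$.

The second is that no other $A$ need be examined. The expected underlying
superscheme and all its powers are represented by Grassmann algebras, so that
Yoneda's Lemma supplies the group law and its axioms.

Enveloping superalgebras, Hopf pairings and the amalgamation of groups thus all
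disappear. We use only Yoneda's Lemma and the usual dictionary between affine
(super)groups and Hopf (super)algebras, and between modules and comodules.

Several ingredients are borrowed. The relations and the normal form are, up to
presentation, those of \cite{G} and \cite{MS2}. Lemma \ref{lem:collect} is a
shortened form of an argument of Zubkov \cite[Lemma 4.4]{MS2}, and the second half
of the proof of Proposition \ref{prop:TPD} follows \cite[Proposition 5.11]{MS2}.
The action in Lemma \ref{lem:action} is the classical action of gauge
transformations on connections. Duistermaat and Kolk \cite[Section 1.14]{DK} use
logarithmic derivatives in the same spirit, as substitutes for the elements of a
group yet to be constructed, to prove Lie's third theorem. Testing identities on
Grassmann algebras is a standard device; compare \cite[Section 1.7]{DM}.

Section \ref{sec:basic} isolates the data which we need, Section
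\ref{sec:construction} constructs the supergroup, and Section \ref{sec:equivalence}
deduces the equivalence.

\section{Basic results on points and tangent vectors}\label{sec:basic}

\subsection{Convolution}\label{subsec:convolution}
Let $\bG$ be an affine supergroup, and put $\bO=\cO(\bG)$. For $A\in\SAlg$, the
module $\Hom(\bO,A)$ is an associative superalgebra under
\[
(\varphi\psi)(h)=(-1)^{|\psi||h_{(1)}|}\,\varphi(h_{(1)})\,\psi(h_{(2)}).
\]
Its identity $1$ is the counit $\varepsilon$, the scalars from $A$ super-commute
with all its elements, and $\bG(A)$ is the group of those even elements which are
algebra maps. The sign convention agrees with that of \cite{MS2}.

For $R\in\Alg$, call $z\in\Hom(\bO,R)$ a \emph{tangent vector} if
$z(hk)=z(h)\varepsilon(k)+\varepsilon(h)z(k)$. Those with $R=\Bbbk$ form
$\Lie(\bG)$. Suppose that $R\subset A_0$, that $z$ is homogeneous, and that
$a\in A$ satisfies $|a|=|z|$, $a^2=0$. Then
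\begin{equation}\label{eq:tangent}
z\ \text{is a tangent vector}\quad\Longrightarrow\quad 1+az\in\bG(A),
\end{equation}
and the converse holds if no non-zero element of $R$ annihilates $a$. By
conjugating $1+az$ we see that tangent vectors are stable under
$z\mapsto g^{-1}zg$, $g\in\bG(R)$.

For an affine group $G$, let $L(R)$ be the $R$-module of $R$-valued tangent
vectors. If $V$ is a right $G$-module, with coaction
$v\mapsto v_{(-1)}\otimes v_{(0)}$, then $V_R$ is a right module over the
$R$-algebra $\Hom(\cO(G),R)$ by $v\tl\varphi=\varphi(v_{(-1)})\,v_{(0)}$.
We write $v^g=v\tl g$ for $g\in G(R)$.

\subsection{Triples}\label{subsec:triples}
Suppose that $V$ is free with basis $v_1,\dots,v_n$. Let $q:V\to\Lie(G)$ be
\emph{quadratic}; this means that $q(\lambda v)=\lambda^2q(v)$ and that
\[
[u,v]:=q(u+v)-q(u)-q(v)
\]
is bilinear. In particular $[v,v]=2q(v)$. The map $q$ has a unique $R$-quadratic
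extension $V_R\to L(R)$, given by
\begin{equation}\label{eq:q}
q\Big(\sum_i c_iv_i\Big)=\sum_i c_i^2\,q(v_i)+\sum_{i<j}c_ic_j\,[v_i,v_j].
\end{equation}

\begin{definition}\label{def:triple}
A \emph{triple} $(G,V,q)$ consists of an affine group $G$, a right $G$-module $V$
which is free of finite rank over $\Bbbk$, and a quadratic map $q:V\to\Lie(G)$,
such that for all $R\in\Alg$, $v\in V_R$ and $g\in G(R)$,
\begin{itemize}
\item[(A1)] $q(v^g)=g^{-1}q(v)\,g$,
\item[(A2)] $v\tl q(v)=0$.
\end{itemize}
A \emph{morphism} $(G_1,V_1,q_1)\to(G_2,V_2,q_2)$ consists of a morphism
$\alpha:G_1\to G_2$ and a linear map $\beta:V_1\to V_2$ such that
$\beta(v^g)=\beta(v)^{\alpha(g)}$ and $q_2\circ\beta=\Lie(\alpha)\circ q_1$.
\end{definition}

Let $u,v\in V_R$ and $x\in L(R)$. Over $R[t]/(t^2)$, apply (A1) to $g=1+tx$, and
(A2) to $v+tu$. The coefficients of $t$ give
\begin{equation}\label{eq:linearized}
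[v\tl x,v]=q(v)x-xq(v),\qquad v\tl[u,v]=-\,u\tl q(v).
\end{equation}

\subsection{The triple of an affine supergroup}\label{subsec:triple_of_G}
Return to $\bG$ and $\bO$. With ${}^+$ denoting the kernel of the counit, put
\[
G=\bG_{ev},\qquad \overline{\bO}=\bO/\bO\bO_1=\cO(G),\qquad
W=\bO_1/\bO_0^+\bO_1 .
\]
Even tangent vectors vanish on $\bO\bO_1$, so they are just the tangent vectors
of $G$. The odd ones with values in $R$ form $\Hom(W,R)$. Assume that
\begin{itemize}
\item[(E1)] $W$ is free of finite rank.
\end{itemize}
Then $\Hom(W,R)=V_R$, where $V=W^*=\Lie(\bG)_1$. Therefore $v^g=g^{-1}vg$ makes
$V$ a right $G$-module. Taking $g=1+tx$ we find $v\tl x=vx-xv$.
For $a,b\in A_1$ and $v\in V_{A_0}$ we have $(av)(bv)=-ab\,v^2$, and so
\begin{equation}\label{eq:square}
(1+av)(1+bv)=(1-ab\,v^2)\,(1+(a+b)v).
\end{equation}
With $A=\Bbbk[\theta_1,\theta_2]$, $a=\theta_1$, $b=\theta_2$, the converse of
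\eqref{eq:tangent} shows that $q(v):=v^2$ lies in $\Lie(G)$ for $v\in V$. The
extension \eqref{eq:q} of this $q$ is again the square map. It satisfies (A1) since
conjugation preserves products, and (A2) since $v$ commutes with $v^2$.
We have obtained a triple
\[
\mathrm{T}(\bG)=(G,V,q),
\]
which is functorial in $\bG$.

\section{Construction of affine supergroups from triples}\label{sec:construction}

Throughout this section we fix a triple $(G,V,q)$ and a basis $v_1,\dots,v_n$
of $V$.

\subsection{The group $\bGa(A)$}\label{subsec:group}
For $A\in\SAlg$, let $\bGa(A)$ be the group generated by the group $G(A_0)$ and by
symbols $e(a,v)$, where $a\in A_1$ and $v\in V_{A_0}$, subject to
\begin{itemize}
\item[(R1)] $e(ca,v)=e(a,cv)$,\quad $c\in A_0$,
\item[(R2)] $e(a,u)\,e(a,v)=e(a,u+v)$,
\item[(R3)] $e(a,v)\,g=g\,e(a,v^g)$,\quad $g\in G(A_0)$,
\item[(R4)] $e(a,v)\,e(b,v)=(1-ab\,q(v))\;e(a+b,v)$.
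\end{itemize}
Here $1-ab\,q(v)\in G(A_0)$ by \eqref{eq:tangent}. The definition is functorial
both in $A$ and in the triple. From (R1) and (R2) we get $e(a,0)=e(0,v)=1$ and
\begin{equation}\label{eq:expand}
e\Big(a,\sum_i c_iv_i\Big)=e(c_1a,v_1)\cdots e(c_na,v_n).
\end{equation}
Put $\bX(A)=G(A_0)\times A_1^n$, and define a natural map $\mu:\bX\to\bGa$ by
\[
\mu(g,\ba)=g\,e(a_1,v_1)\cdots e(a_n,v_n),\qquad \ba=(a_1,\dots,a_n).
\]
Our aim is to prove that $\mu$ is bijective.

Let $I=AA_1$. For $r\ge1$, let $G_r$ be the normal subgroup of those $h\in G(A_0)$
for which $h-1$ has values in $I^r$. Let $Y_r\subset\bGa(A)$ consist of the images
of the elements of $G_r$ and of the $e(b,v)$ with $b\in I^r\cap A_1$, and let $K_r$
be the normal closure of $Y_r$. Finally, put
$X_r=G_r\times(I^r\cap A_1)^n\subset\bX(A)$.

\begin{lemma}\label{lem:collect}
\begin{itemize}
\item[(1)] If $(g,\ba)\in\bX(A)$ and $(h,\bb)\in X_r$, then
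\[
\mu(g,\ba)\,\mu(h,\bb)\equiv\mu(gh,\ba+\bb)\pmod{K_{r+1}}.
\]
\item[(2)] If $I$ is nilpotent, then $\mu:\bX(A)\to\bGa(A)$ is surjective.
\end{itemize}
\end{lemma}

\begin{proof}
(1) We compute modulo $K_{r+1}$. Let $a\in A_1$ and $b\in I^r\cap A_1$. By (R4),
\begin{equation}\label{eq:additive}
e(a,w)\,e(b,w)\equiv e(a+b,w)\quad\text{for all}\ w\in V_{A_0}.
\end{equation}
Apply this to $w=v+u$, and expand both sides by (R2) and \eqref{eq:additive}:
\[
e(a,v)\,e(a,u)\,e(b,v)\,e(b,u)\equiv e(a,v)\,e(b,v)\,e(a,u)\,e(b,u).
\]
So $e(a,u)$ commutes with $e(b,v)$. It also commutes with any $h\in G_r$. Indeed,
$h^{-1}e(a,u)h=e(a,u)\,e(a,u^h-u)$, and the last factor lies in $K_{r+1}$ by
\eqref{eq:expand}, as the coordinates of $u^h-u$ lie in $I^r$. Thus every $e(a,u)$
commutes with $Y_r$ modulo $K_{r+1}$. This and \eqref{eq:additive} give (1).

(2) The set $Y_r$ is stable under inversion and under conjugation by $G(A_0)$.
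By the commutation just proved, every element of $K_r$ is therefore congruent
modulo $K_{r+1}$ to a product of elements of $Y_r$. Moreover
$Y_r\subset\mu(X_r)$ by \eqref{eq:expand}. Hence (1) gives $SK_r=SK_{r+1}$, where
$S$ is the image of $\mu$. Now $SK_1=\bGa(A)$, since $K_1$ contains every $e(a,v)$,
while $K_r$ is trivial as soon as $I^r=0$.
\end{proof}

\subsection{Logarithmic derivatives}\label{subsec:log}
Consider the $A_0$-module
\[
M=L(A_0)\oplus(A_1\otimes V).
\]
Define a right action of $G(A_0)$ on $M$, and an $A_0$-bilinear map
$[\ ,\ ]:M\times(A_1\otimes V)\to M$, by
\[
x^g=g^{-1}xg,\quad (bu)^g=b\,u^g,\qquad
[x,av]=-a\,(v\tl x),\quad [bu,av]=ab\,[u,v],
\]
where $x\in L(A_0)$, $a,b\in A_1$ and $u,v\in V_{A_0}$. For $z\in M$ we have
\begin{equation}\label{eq:adjoint}
[[z,au],av]=0,\qquad [z,av]^g=[z^g,av^g],\qquad [[z,av],bv]=z^f-z,
\end{equation}
where $f=1-ab\,q(v)$. The first equation holds because $a^2=0$, and the second by
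(A1). For $z=x\in L(A_0)$ and for $z=cu$ with $c\in A_1$, the third reads
\[
ab\,[v\tl x,v]=ab\,(q(v)x-xq(v)),\qquad abc\,(v\tl[u,v])=-abc\,(u\tl q(v)),
\]
respectively, and these hold by \eqref{eq:linearized}.

Now let $a\mapsto a'$ be an even $\Bbbk$-linear derivation of $A$. It acts on
$A\otimes V$ and on $\Hom(\cO(G),A_0)$ through $A$. The Leibniz rule holds for
convolution and for $\tl$, and \eqref{eq:q} gives $q(v)'=[v',v]$. If $g\in G(A_0)$,
then $g+tg'$, and hence $1+t\,g^{-1}g'$, is a point of $G$ over $A_0[t]/(t^2)$.
Therefore $g^{-1}g'\in L(A_0)$.

To each generator $y$ of $\bGa(A)$ we attach the affine map
$z\cdot y=z^y+\delta(y)$ of $M$, where $z^g$ is as above, and
\[
z^{e(a,v)}=z+[z,av],\qquad \delta(g)=g^{-1}g',\qquad
\delta(e(a,v))=(av)'+aa'\,q(v).
\]
The last formula is found by expanding $(1-av)(1+av)'$ formally, with $v^2=q(v)$.

\begin{lemma}\label{lem:action}
These maps define a right action of $\bGa(A)$ on the set $M$.
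\end{lemma}

\begin{proof}
A product $y_1y_2$ of two generators acts with linear part
$z\mapsto(z^{y_1})^{y_2}$ and constant part $\delta(y_1)^{y_2}+\delta(y_2)$.
So $G(A_0)$ acts, by the Leibniz rule. It remains to check (R1)--(R4). The
invertibility of the maps then follows from (R2), since $e(a,0)$ acts trivially.

The linear parts agree in (R1) by bilinearity. They agree in (R2), (R3) and (R4) by
the three equations \eqref{eq:adjoint}, in this order; for (R4) note that
$[z^f-z,(a+b)v]=0$, because $z^f-z\in abM$ and $ab(a+b)=0$.
We now compare the constant parts.

(R1) We have $(ca)(ca)'\,q(v)=c^2aa'\,q(v)=aa'\,q(cv)$, as required.

(R2) Since $a^2=0$, we have $[\delta(e(a,u)),av]=[a'u,av]=aa'[u,v]$. So the left
side gives
\[
(au)'+(av)'+aa'\big(q(u)+[u,v]+q(v)\big)=\delta(e(a,u+v)).
\]

(R3) Put $\xi=g^{-1}g'$. By (A1), the left and right sides give
\[
((av)')^g+aa'\,q(v^g)+\xi\quad\text{and}\quad
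\xi+[\xi,av^g]+(av^g)'+aa'\,q(v^g).
\]
These are equal, since $(av^g)'=((av)')^g+a\,(v\tl g')$ and
$[\xi,av^g]=-a\,(v\tl g')$.

(R4) Write $q$ for $q(v)$, and $f=1-ab\,q$. We have
\[
[a'v,bv]=2ba'\,q,\qquad [av',bv]=-ab\,q',\qquad [aa'\,q,bv]=0,
\]
the last by (A2). So the left side gives
\begin{equation}\label{eq:R4}
((a+b)v)'+(aa'+2ba'+bb')\,q-ab\,q'.
\end{equation}
On the right side, since $ab$ annihilates $a$ and $b$,
\[
\delta(f)=-(1+ab\,q)(ab\,q)'=(ba'-ab')\,q-ab\,q',
\]
and $[\delta(f),(a+b)v]=0$ for the same reason and by (A2). Adding
$((a+b)v)'+(a+b)(a'+b')\,q$ to $\delta(f)$, we obtain \eqref{eq:R4} again.
\end{proof}

\begin{prop}\label{prop:Grassmann}
If $A$ is a Grassmann algebra, then $\mu:\bX(A)\to\bGa(A)$ is bijective.
\end{prop}

\begin{proof}
Let $A=R[\theta_1,\dots,\theta_m]$. Then $I^r$ is the $R$-span of the monomials of
degree $\ge r$, so $\mu$ is surjective by Lemma \ref{lem:collect} (2).

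Suppose $\mu(g,\ba)=\mu(gh,\ba+\bb)$. We show by induction that $(h,\bb)\in X_r$
for all $r$; for $r>m$ this says $h=1$, $\bb=0$. Reduction modulo $I$, together with
$e(a,v)\mapsto1$, defines a group map $\bGa(A)\to G(R)$. It shows that
$h\in G_1$, which is the case $r=1$.

Let $(h,\bb)\in X_r$. Then $\mu(h,\bb)\in K_{r+1}$ by Lemma \ref{lem:collect} (1).
Use the action of Lemma \ref{lem:action} for the derivation
$\theta_j\,\partial/\partial\theta_j$. This derivation is $R$-linear, fixes the
monomials which contain $\theta_j$, and kills the others; in particular it
preserves each $I^s$. Let $M_s$ consist of those $x+\sum_i c_iv_i\in M$ for which
the $c_i$ and the values of $x$ lie in $I^s$. The linear parts of the action
preserve $M_{r+1}$, so $\bGa(A)$ acts on $M/M_{r+1}$. By the defining formulas
$Y_{r+1}$ acts trivially there, and hence so does $K_{r+1}$. As
$[M_r,b_iv_i]\subset M_{r+1}$ and $b_ib_i'\in I^{r+1}$, we obtain
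\[
0\equiv0\cdot\mu(h,\bb)\equiv h^{-1}h'+\sum_i b_i'\,v_i\pmod{M_{r+1}}.
\]
Thus the $b_i'$ and the values of $(h-1)'=h'$ lie in $I^{r+1}$. This means that no
monomial of degree $r$ containing $\theta_j$ occurs in the $b_i$ or in the values
of $h-1$. Since $j$ is arbitrary and $r\ge1$, we have $(h,\bb)\in X_{r+1}$.
\end{proof}

\subsection{Representability}\label{subsec:representability}
The functor $\bX$ is represented by the Grassmann algebra
\[
\bP=\cO(G)[\tau_1,\dots,\tau_n].
\]

\begin{prop}\label{prop:representable}
The map $\mu:\bX(A)\to\bGa(A)$ is bijective for every $A\in\SAlg$. Thus $\bGa$ is
an affine supergroup with $\cO(\bGa)=\bP$.
\end{prop}

\begin{proof}
Call a functor a \emph{test functor} if it is represented by a Grassmann algebra.
The functors sending $A$ to $G(A_0)$, $A_0$, $A_1$ and $V_{A_0}$ are test functors,
and so is any finite product of test functors. By Proposition \ref{prop:Grassmann}
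and Yoneda's Lemma,
\begin{itemize}
\item[($*$)] every natural map from a test functor to $\bGa$ lifts uniquely
through $\mu:\bX\to\bGa$.
\end{itemize}
Hence $\bX$ has a unique product, inverse and unit which are preserved by $\mu$.
The group axioms are equations between natural maps from powers of $\bX$ to $\bX$.
They hold after composing with $\mu$, and so they hold by ($*$). Thus $\bX$ is a
group functor, and $\mu$ is a morphism of group functors.

The generators $g$ and $e(a,v)$ are natural maps from test functors to $\bGa$, so
they lift to $\bX$. Each defining relation of $\bGa$, including the multiplication
in $G(A_0)$, is an equation between natural maps on a test functor. By ($*$) the
lifts satisfy these relations. We obtain a morphism $\nu:\bGa\to\bX$ with
$\mu\nu=\mathrm{id}$. Finally $\mu\nu\mu=\mu$, so $\nu\mu=\mathrm{id}$ by ($*$).
\end{proof}

\begin{lemma}\label{lem:triple_of_Gamma}
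The supergroup $\bGa$ satisfies {\rm (E1)}, and $\mathrm{T}(\bGa)\simeq(G,V,q)$
naturally in the triple.
\end{lemma}

\begin{proof}
Proposition \ref{prop:representable} identifies $\bGa_{ev}$ with $G$, and shows
that $\tau_1,\dots,\tau_n$ give a basis of the module $W$ of $\bGa$. Let
$v\mapsto\tilde v$ be the isomorphism $V\to W^*$ which sends $v_1,\dots,v_n$ to the
dual basis. For $v=\sum_ic_iv_i\in V_{A_0}$ we have
\begin{equation}\label{eq:e}
e(a,v)=1+a\tilde v,
\end{equation}
because by \eqref{eq:expand} both points restrict to $\varepsilon$ on $\cO(G)$ and
send $\tau_i$ to $c_ia$. Now (R3) over $R[\theta_1]$ says that $v\mapsto\tilde v$ is
$G$-equivariant. Comparing (R4) with \eqref{eq:square} over
$\Bbbk[\theta_1,\theta_2]$ gives $\tilde v^2=q(v)$. Since \eqref{eq:e} characterizes
$\tilde v$ without reference to a basis, the isomorphism is natural.
\end{proof}

\section{The category equivalence over an arbitrary ring}\label{sec:equivalence}

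\subsection{Recovering a supergroup from its triple}\label{subsec:recover}
In the notation of Section \ref{subsec:triple_of_G}, consider two further
conditions on an affine supergroup $\bG$, numbered as in \cite{MS2}:
\begin{itemize}
\item[(E2)] $\overline{\bO}^+/(\overline{\bO}^+)^2$ is finitely generated and
projective;
\item[(E3)] $\bO\simeq\overline{\bO}\otimes\wedge(W)$ as left
$\overline{\bO}$-comodule superalgebras with counit.
\end{itemize}
The supergroup $\bGa$ of any triple satisfies (E3), because $\mu$ commutes with
left multiplication by $G$ and sends $(1,0)$ to $1$.

Let $\bG$ satisfy (E1), and let $\bGa$ be constructed from $\mathrm{T}(\bG)$.
The points $1+av$ of $\bG$ satisfy (R1)--(R3) by their definition, and (R4) by
\eqref{eq:square}. So there is a morphism
\[
\phi:\bGa\to\bG,\qquad g\mapsto g,\quad e(a,v)\mapsto1+av,
\]
and it is natural in $\bG$.

\begin{prop}\label{prop:TPD}
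Let $\bG$ satisfy {\rm (E1)}, and put $I=\bO\bO_1$. The following are equivalent:
\begin{itemize}
\item[(i)] $\phi$ is an isomorphism;
\item[(ii)] $\bG$ satisfies {\rm (E3)};
\item[(iii)] $\bigcap_rI^r=0$.
\end{itemize}
They hold whenever $\bG$ is algebraic.
\end{prop}

\begin{proof}
We have just seen that (i) implies (ii). If (ii) holds, or if $\bG$ is algebraic,
then $I$ is generated by finitely many odd elements. It is then nilpotent, which
gives (iii). It remains to deduce (i) from (iii).

First let $A\in\SAlg$ satisfy $A_1A_1=0$. The projection $A\to A_0$ is then an
algebra map, so each element of $\bG(A)$ is uniquely the product of an element of
$G(A_0)$ and an element of the kernel of $\bG(A)\to G(A_0)$. This kernel consists
of the maps $1+w$ with $w\in\Hom(W,A_1)=A_1\otimes V$, and
$1+\sum_ia_iv_i=\prod_i(1+a_iv_i)$. So $\phi$ is bijective on $A$-points.
Put $J=\bP\bP_1$. On the category of such $A$, the functors $\bG$ and $\bGa$ are
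represented by $\bO/I^2$ and $\bP/J^2$. Hence $\phi^*:\bO\to\bP$ induces
$\bO/I^2\simeq\bP/J^2$.

It follows that the map
\[
\gr\phi^*:\ \gr\bO=\bigoplus_{r\ge0}I^r/I^{r+1}\longrightarrow
\bigoplus_{r\ge0}J^r/J^{r+1}=\bP
\]
is bijective in degrees $0$ and $1$. Since $\bP$ is an exterior algebra over
$\cO(G)$, the inverses in these degrees extend to a graded algebra map
$s:\bP\to\gr\bO$, and $(\gr\phi^*)\circ s=\mathrm{id}$. The map $s$ is surjective
because $\gr\bO$ is generated in degrees $0$ and $1$. So $\gr\phi^*$ is bijective,
and $\bO/I^r\simeq\bP/J^r$ for all $r$. As $J^r=0$ for $r>n$, the map $\phi^*$ is
surjective with kernel $\bigcap_rI^r$.
\end{proof}

Proposition \ref{prop:representable}, Lemma \ref{lem:triple_of_Gamma} and
Proposition \ref{prop:TPD} together prove:

\begin{theorem}\label{thm:triples}
The functor $\mathrm{T}$ is an equivalence from the category of affine supergroups
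satisfying {\rm (E1)} and {\rm (E3)} to the category of triples. A quasi-inverse is
$(G,V,q)\mapsto\bGa$.
\end{theorem}

\subsection{Gavarini's equivalence}\label{subsec:Gavarini}
What is left is a translation into the language of \cite{G} and
\cite[Section 5.1]{MS2}, whose definitions we now recall.

The category $(\text{gss-fsgroups})_{\Bbbk}$ consists of the affine supergroups
satisfying (E1)--(E3), with all morphisms of group functors.

In a \emph{Lie superalgebra} $\fg$ one requires, besides super-antisymmetry and the
super Jacobi identity, that $[x,x]=0$ for even $x$ and $[[v,v],v]=0$ for odd $v$.
A $2$-\emph{operation} is a quadratic map $\fg_1\to\fg_0$,
$v\mapsto v^{\langle2\rangle}$, whose polar form is the bracket on $\fg_1$ and which
satisfies $[v^{\langle2\rangle},z]=[v,[v,z]]$ for all $z\in\fg$.
A \emph{Harish-Chandra pair} $(G,\fg)$ consists of an affine group $G$, a Lie
superalgebra $\fg$ with a $2$-operation, and a right $G$-module structure on
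$\fg_1$, such that
\begin{itemize}
\item[(P1)] $\fg_0=\Lie(G)$, and $\cO(G)^+/(\cO(G)^+)^2$ is finitely generated and
projective, so that $L(R)=R\otimes\fg_0$;
\item[(P2)] $\fg_1$ is free of finite rank, and $[v,x]=v\tl x$ for $v\in\fg_1$,
$x\in\fg_0$;
\item[(P3)] the $2$-operation and the bracket on $\fg_1$, extended to any
$R\in\Alg$, are $G(R)$-equivariant.
\end{itemize}
A morphism of pairs consists of a morphism $\alpha$ of the affine groups and a map
of the Lie superalgebras which preserves the $2$-operations, equals $\Lie(\alpha)$
on the even part, and is $\alpha$-equivariant on the odd part. The resulting
category is $(\text{sHCP})_{\Bbbk}$.

\begin{lemma}\label{lem:translation}
\begin{itemize}
\item[(1)] The assignment $(G,\fg)\mapsto(G,\fg_1,(\ )^{\langle2\rangle})$ is a
fully faithful functor from $(\mathrm{sHCP})_{\Bbbk}$ to the category of triples.
\item[(2)] If $\bG$ satisfies {\rm (E1)} and {\rm (E2)}, then
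$\Phi(\bG):=(\bG_{ev},\Lie(\bG))$ is a Harish-Chandra pair under the
super-commutator, the square map and conjugation. Its triple is $\mathrm{T}(\bG)$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Condition (A1) is part of (P3). For (A2), let $v=\sum_ic_iv_i$, and expand
$v\tl q(v)=[v,q(v)]$ by \eqref{eq:q}. For distinct $i,j,k$, the coefficients of
$c_i^3$, $c_i^2c_j$ and $c_ic_jc_k$ are
\begin{gather*}
[v_i,v_i^{\langle2\rangle}]=-[v_i,[v_i,v_i]],\qquad
[v_j,v_i^{\langle2\rangle}]+[v_i,[v_i,v_j]],\\
[v_i,[v_j,v_k]]+[v_j,[v_k,v_i]]+[v_k,[v_i,v_j]],
\end{gather*}
and all vanish by the axioms. A morphism $(\alpha,\beta)$ of triples preserves the
bracket on $\fg_1\times\fg_1$ by polarization, and that on $\fg_1\times\fg_0$ by
(P2) and equivariance for $g=1+tx$. So it comes from a unique morphism of pairs,
whose Lie superalgebra map is $\Lie(\alpha)\oplus\beta$.

(2) By Section \ref{subsec:triple_of_G}, $\Lie(\bG)$ contains the squares of its
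odd elements, and hence their super-commutators. Conjugation by $1+tx$ shows that
it is closed under commutators with even elements $x$. The axioms for the bracket
and the $2$-operation hold in any associative superalgebra, and in particular in
$\Hom(\bO,\Bbbk)$. Condition (P1) holds by (E2), while (P2) and (P3) were verified
in Section \ref{subsec:triple_of_G}.
\end{proof}

Let $\Psi(G,\fg)$ be the supergroup $\bGa$ constructed from the triple of
$(G,\fg)$.

\begin{theorem}[{\cite[Theorem 4.3.14]{G}, \cite[Theorem 5.4]{MS2}}]\label{thm:main}
Over any non-zero commutative ring $\Bbbk$, the functors $\Phi$ and $\Psi$ are
mutually quasi-inverse equivalences
\[
(\text{\rm gss-fsgroups})_{\Bbbk}\approx(\text{\rm sHCP})_{\Bbbk}.
\]
\end{theorem}

\begin{proof}
The supergroup $\Psi(G,\fg)$ satisfies (E1) and (E3). It satisfies (E2) by (P1),
since its associated affine group is $G$. By Lemma \ref{lem:translation} (2),
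Theorem \ref{thm:triples} gives $\Psi\circ\Phi\simeq\mathrm{id}$, as well as a
natural isomorphism between the triples of $\Phi\Psi(G,\fg)$ and of $(G,\fg)$.
By Lemma \ref{lem:translation} (1), this last is a natural isomorphism of pairs.
\end{proof}

\begin{rem}\label{rem:general}
The construction in \cite[Section 4]{MS2} starts from more general data: $G$ is
any affine group acting on $\fg$, and the equality $\fg_0=\Lie(G)$ is replaced with
an equivariant map $\fg_0\to\Lie(G)$ compatible with the adjoint action. The
composite of the $2$-operation with that map satisfies (A1) and (A2), by the proof
of Lemma \ref{lem:translation} (1). So Section \ref{sec:construction} covers this
situation as well, with the same normal form and the same representing
superalgebra.
\end{rem}

\begin{rem}\label{rem:TPD}
(1) Theorem 5.7 of \cite{MS2} states that (E3) follows from (E1), (E2) and the
flatness of $\overline{\bO}$. For algebraic supergroups, Proposition
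\ref{prop:TPD} shows that (E1) alone suffices. When $\bO$ is not finitely
generated, our passage from $\gr\bO$ to $\bO$ needs $\bigcap_rI^r=0$, and we do not
claim to derive this from flatness. The point has no bearing on Theorem
\ref{thm:main}, in which (E3) is assumed.

(2) Over a field every algebraic supergroup satisfies (E1) and (E2), and hence
(E3); in characteristic $\ne2$ this is the finitely generated case of
\cite[Theorem 4.5]{M1}. Moreover $\bGa$ is algebraic exactly when $G$ is. So over a
field of any characteristic, Theorem \ref{thm:main} restricts to an equivalence
between all algebraic supergroups and the pairs $(G,\fg)$ with $G$ algebraic;
compare \cite[Theorem 6.1]{MS2}.
\end{rem}

\end{document}
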